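\documentclass[aps,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Complex potential of moving quarkonia at all separations in a D-instanton background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The potential of a heavy quark pair moving through the D3/D-instanton plasma is studied beyond the largest separation $L_{max}$ that a real string can span. We treat pairs transverse and parallel to the wind, at any density and rapidity. It is proved that the classical string has a unique damped complex continuation to all $L>L_{max}$. Along it $V=\sigma L+V_0$ up to exponentially small terms, and the complex tension $\sigma$ is obtained exactly. Its real part is positive for any nonzero density. The absorptive part $|\im\sigma|$ decreases strictly with the density, by a larger fraction in the parallel case, but never falls below $1/\sqrt2$ of its conformal value. It grows with the rapidity in the transverse case and is independent of it in the parallel case. The recently found strings that reach the horizon give the same tension, but at large density they are no longer the less damped family.
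\end{abstract}

\maketitle

\section{Introduction}

Heavy quarkonia dissolve in the quark gluon plasma through color screening \cite{MS} and through the imaginary part of their potential \cite{Laine}. A recent lattice study finds a large imaginary part together with an unscreened real part \cite{lat}. It is therefore useful to have strongly coupled, nonconformal models in which both parts can be computed exactly.

In AdS/CFT the potential is the action of a U-shaped string \cite{Mal}. In a plasma this string is real only up to a separation $L_{max}$ \cite{Rey,LRW}. Noronha and Dumitru \cite{ND} estimated $\im V$ below $L_{max}$ from worldsheet fluctuations, and their method has been applied to moving pairs \cite{FN} and to gluon condensate models \cite{GC}. Albacete, Kovchegov and Taliotis \cite{AKT} instead continued the classical string to complex turning points for $L>L_{max}$ (see also \cite{PK}). For a pair at rest in $\mathcal N=4$ SYM they found a linear $\im V$ and a real part falling as $L^{-4}$. Craft and Scheihing-Hitschfeld \cite{CS} recently obtained this saddle from the real-time path integral. They also found a second one, which reaches the horizon and is less damped at large $L$. In \cite{AKT,CS} the complex branches are followed numerically.

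A simple nonconformal model is the D3/D-instanton background \cite{LT,Gh}, whose real potential was studied in \cite{real}. Zhang, Hou and Chen \cite{ZHC} applied the fluctuation method to moving quarkonia in it. From plots at rapidities $\beta\le0.4$, in a narrow window below $L_{max}$, they concluded that the density increases $L_{max}$ and weakens $\im V$. They also found that the velocity acts in the opposite way, and that the density matters more for a parallel pair.

In this paper we solve the problem for the complex saddle of \cite{AKT}, at every density and rapidity. We prove that the saddle extends to all $L>L_{max}$ and find its exact large-distance form. This gives exact large-distance versions of the trends in \cite{ZHC}, with one exception: for a parallel pair the velocity drops out. We also show that the fluctuation formula diverges inside its own window at large density, and that the ordering of the two saddles in \cite{CS} is reversed there. It is known that a critical point of the metric can control long extremal surfaces, both for confining strings \cite{KSS} and for complex entangling surfaces \cite{HOS}. The main task here is to prove that the physical branch reaches such a point.

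Section II recalls the geometry. Section III sets up the two orientations, constructs the continuation and derives its consequences. Section IV concludes.

\section{background geometry}

The string frame metric, with the five-sphere omitted, is \cite{Gh}
\begin{equation}
ds^2=e^{\Phi/2}\Big[\frac{r^2}{R^2}(-fdt^2+d\vec x^2)+\frac{R^2}{r^2f}dr^2\Big],\qquad
f=1-\frac{r_t^4}{r^4},\qquad e^\Phi=1-\kappa\ln f .
\end{equation}
Here $\kappa=q/r_t^4$, with $q>0$ the D-instanton density, and the temperature is $T=r_t/(\pi R^2)$. We set $R=r_t=1$. Lengths are then measured in units of $1/(\pi T)$, potentials in units of $\sqrt\lambda\,T/2$ and tensions in units of $\pi\sqrt\lambda\,T^2/2$, where $\sqrt\lambda=R^2/\alpha'$.

We boost along $x_3$ with rapidity $\beta\ge0$ and write $\gamma=\cosh\beta$ and $w=r^4$. In the rest frame of the pair,
\begin{equation}
-g_{tt}=e^{\Phi/2}\,\frac{w-\gamma^2}{r^2},\qquad g_{t3}^2-g_{tt}g_{33}=e^\Phi(w-1).\label{boost}
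\end{equation}
The second relation holds because a boost has unit determinant.

\section{imaginary potential}

The potential is defined by the long-time behavior $W\sim e^{-iVt}$ of the rectangular Wilson loop. Complex saddles come in conjugate pairs, and as in \cite{AKT} the member with $\im V<0$ is kept. It is convenient to compute with the other member and conjugate at the end.

\subsection{Transverse to the wind $(\theta=\pi/2)$}

For a string $r(x_1)$ the Nambu-Goto lagrangian is $\sqrt{a+b\dot r^2}$, with
\begin{equation}
a=e^\Phi(w-\gamma^2),\qquad b=e^\Phi\,\frac{w-\gamma^2}{w-1}.
\end{equation}
Let $w_c$ be the turning point and $E=a(w_c)$. The first integral $a/\sqrt{a+b\dot r^2}=\sqrt E$ gives
\begin{equation}
L=\int_{w_c}^\infty\frac{\rho\,dw}{\sqrt{a/E-1}},\qquad
\overline V=\sqrt E\,L+F,\qquad F=\int_{w_c}^\infty\rho\sqrt{a-E}\,dw,\label{LV}
\end{equation}
where $\rho\,dw=2\sqrt{b/a}\,dr$ and the bar denotes conjugation. The real divergence $2w^{1/4}$ is subtracted at the upper limit of $F$. Since $dF/d\sqrt E=-L$, we have
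\begin{equation}
d\overline V/dL=\sqrt E.\label{force}
\end{equation}

\subsection{Parallel to the wind $(\theta=0)$}

For a string $r(x_3)$ the induced metric is not diagonal. By (\ref{boost}), $b$ is unchanged and $a=e^\Phi(w-1)$, in line with \cite{LRW}. The corresponding function $A(r)$ of \cite{ZHC} omits the term $g_{t3}^2$, which is why it depends on $\beta$.

Both orientations are thus described by (\ref{LV}), with
\begin{equation}
a=(w-\nu)\Big(1+\kappa\ln\frac w{w-1}\Big),\qquad
\rho=\frac{(w-\gamma^2)^{1/2}}{2w^{3/4}(w-1)^{1/2}(w-\nu)^{1/2}},\qquad
\nu=\begin{cases}\gamma^2,&\theta=\pi/2,\\ 1,&\theta=0.\end{cases}
\end{equation}
We use principal branches in $\im w>0$ and put $g=2\nu-1\ge1$. The real strings form the interval $J=\{w_c>\gamma^2\}$.

\subsection{Complex turning points}

The representation
\begin{equation}
a=w-\nu+\kappa-\kappa\int_0^1\frac{\nu-u}{w-u}\,du\label{pick}
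\end{equation}
shows that $\im a>0$ for $\im w>0$. It also shows that $a$ increases on $(-\infty,0)$, with range $\mathbb R$, and on $(1,\infty)$, with a range that we call $B$. Here $B=\mathbb R$ if $\nu>1$, and $B=(0,\infty)$ if $\nu=1$.

The upper side of $(0,1)$ is mapped to the curve
\begin{equation}
\mathcal C:\quad a=(\nu-w)\Big(i\pi\kappa-1+\kappa\ln\frac{1-w}{w}\Big),\label{C}
\end{equation}
along which $\arg a$ increases from $0$ to $\pi$. This curve divides the upper half $E$ plane into a region $S$ between $B$ and $\mathcal C$, and an outer region $U$. By the argument principle, $a(w)=E$ has two roots with $\im w>0$ if $E\in S$, and one if $E\in U$. As $E$ crosses $\mathcal C$ from $S$ to $U$, one root leaves through $(0,1)$ and the other stays inside.

Next we locate the critical points of $a$. The variable $\tau=\ln f=s+iy$ maps $\im w>0$ onto the strip $0<y<\pi$, and
\begin{equation}
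a=\tfrac12(\kappa\tau-1)\big(\coth\tfrac\tau2+g\big).\label{atau}
\end{equation}
The condition $da/d\tau=0$ becomes
\begin{equation}
1/\kappa=\tau-\sinh\tau-g(\cosh\tau-1).\label{crit}
\end{equation}
Its imaginary part reads $\cosh s+g\sinh s=y/\sin y$. The left side increases with $s$ and equals $1$ at $s=0$, so there is one solution $s$ for each $y$, and it is positive. The real part then fixes $\kappa$:
\begin{equation}
s=\ln\frac{N+M}{1+g},\qquad \frac1\kappa=s+g-M\cos y,\qquad
N=\frac y{\sin y},\quad M=\sqrt{N^2+g^2-1}.\label{param}
\end{equation}
The $\tau$ derivative of the right side of (\ref{crit}) has imaginary part $-M\sin y\neq0$. Hence $1/\kappa$ is strictly monotonic in $y$, and it runs from $0$ to $\infty$. So $a$ has exactly one critical point $w_*$ in $\im w>0$, and it is nondegenerate. Since $w_*$ is a double root, $E_*=a(w_*)$ lies in $S$. From (\ref{atau}) and (\ref{crit}),
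\begin{equation}
\sqrt{E_*}=\sqrt\kappa\,\big(\cosh\tfrac\tau2+g\sinh\tfrac\tau2\big)\equiv\sigma_R+i\sigma_I,\qquad \sigma_R,\ \sigma_I>0.\label{sigma}
\end{equation}

\subsection{Continuation to all separations}

We now prove the main result.

\emph{For every $\kappa>0$, every $\beta\ge0$ and either orientation, $L$ has exactly one critical point on $J$, a nondegenerate maximum $L_{max}$. The complex solution leaving it with $\im E>0$ continues analytically, without branching, to all $L>L_{max}$. Along it}
\begin{equation}
\frac{d\,\re V}{dL}>0,\qquad \frac{d\,\im V}{dL}<0,\label{mono}
\end{equation}
\emph{and as $L\to\infty$,}
\begin{equation}
V=\sigma L+V_0+O(e^{-L\,\re\mu}),\qquad \sigma=\sigma_R-i\sigma_I,\qquad
\mu^2=\frac{2\,\partial_w^2a}{a\rho^2}\Big|_{w_*},\quad \re\mu>0,\label{main}
\end{equation}
\emph{where $\overline V_0=F(E_*)$.}

The idea is to construct a surface on whose boundary $L$ is never real and positive, except at the real strings. A solution with growing real $L$ is then trapped, and can only run to $E_*$.

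\medskip\noindent\textbf{Step 1: the surface.}
In $S\setminus\{E_*\}$ the two roots are simple and distinct. By dragging the contour, $L(E)$ therefore continues to the universal cover of this set. The boundary of the cover consists of copies $\dots,\mathcal C_{-1},B_{-1},\mathcal C_0,B_0,\mathcal C_1,\dots$, listed clockwise around $E_*$, with $J\subset B_0$. Following $w_c$ from $J$ in both directions gives the boundary values:
\begin{center}
\begin{tabular}{c|l|l|c}
side & turning point & contour & value\\ \hline
$\mathcal C_1$ & $0<w_c<1$ & real axis to $+\infty$ & $L_R$\\
$B_0$ & $w_c>1$ & real axis to $+\infty$ & $L_+$\\
$\mathcal C_0$ & the root with $\im w_c>0$ & any path to $\infty$ & \\
$B_{-1}$ & $w_c<0$ & real axis to $-\infty$ & $L_-$\\
$\mathcal C_{-1}$ & $0<w_c<1$ & real axis to $-\infty$ & $L_L$
\end{tabular}
\end{center}
All contours pass above the singular points on the real axis. Across $\mathcal C_0$ the function continues to $U$, where there is only one root. We attach $U$ along $\mathcal C_0$ and call the resulting simply connected surface $\Sigma$. If $\nu=1$, this adds the boundary $E<0$, on which $L=L_-$.

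Let $D(E)$ be the change of $L$ under one clockwise turn around $E_*$. Near $w_*$ put $a=E_*+z^2$ and $h=\rho\,dw/dz$. A turn exchanges the two roots $\pm z_c$, so
\begin{equation}
D=\pm i\sqrt E\int_0^\pi h(z_c\cos u)\,du.\label{D}
\end{equation}
This is holomorphic in $z_c^2=E-E_*$. Thus $D$ is single valued and holomorphic in all of $S$. With $\xi=-\ln(E-E_*)$ we may write
\begin{equation}
L=\frac{D(E)}{2\pi i}\,\xi+P(E).\label{log}
\end{equation}
The function $P$ is single valued near $E_*$ and grows at most logarithmically, so it is holomorphic there. Finally, the table gives
\begin{equation}
D=L_+-L_-\ \ \text{on }B,\qquad 2D=L_R-L_L\ \ \text{on }\mathcal C.\label{Db}
\end{equation}

\medskip\noindent\textbf{Step 2: signs on the boundary.}
We claim that for $E\ne0$,
\begin{equation}
\im L_+\ge0,\qquad \im L_R>0,\qquad \im L_-<0,\qquad \im L_L<0,\label{signs}
\end{equation}
with $\im L_+=0$ only for $w_c\ge\gamma^2$.

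Let $\varphi=\arg E$. Let $\chi=\arg(a/E-1)$ be continuous along the contour and tend to $\arg w-\varphi$ at infinity. The integrand of $L$ has phase $\arg(\rho\,dw)-\chi/2$. On the real axis, $\arg\rho$ is $0$ for $w>\gamma^2$, $-\pi/2$ on $(0,1)$ and $-5\pi/4$ for $w<0$. On $(1,\gamma^2)$ it is $0$ in the transverse case and $\pi/2$ in the parallel case.

For $L_+$ one has $\chi=-\varphi$, where $\varphi=\pi$ occurs only in the transverse case with $w_c<\gamma^2$. This gives the first claim. For $L_-$ one has $\arg(\rho\,dw)=-\pi/4$ and $\chi=\pi-\varphi$, so the phase is $-3\pi/4$ or $-\pi/4$.

For $L_R$ one has $0<\varphi<\pi$. On $w>1$ the function $a$ is real, so $-\pi-\varphi<\chi<-\varphi$. In the parallel case $a>0$ there, so also $\chi>-\pi$. In both cases the phase lies in $(0,\pi)$. On $(w_c,1)$ we have $\arg a>\varphi$, so $-2\pi<\chi<-\pi$ and the phase lies in $(0,\pi/2)$. In the parallel case the small half circle around the pole at $w=1$ adds $\frac{i\pi}2\sinh\beta$. Hence $\im L_R>0$.

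For $L_L$, suppose first that $\varphi\ge\pi/2$. On $w<0$ we have $\arg(\rho\,dw)=-\pi/4$ and $\pi-\varphi<\chi<2\pi-\varphi$. On $(0,w_c)$ we have $\arg(\rho\,dw)=\pi/2$ and $\pi<\chi<2\pi$. The phase lies in $(-\pi,0)$ throughout.

If $\varphi<\pi/2$, the turning point is at $\tau=s+i\pi$ with $\kappa s>1$, by (\ref{C}). We now integrate along the arc $\tau=s+iy$, with $y$ going from $\pi$ to $0$, and then along the negative axis. With $v=e^{-\tau}$ one has $a=(\kappa\tau-1)[\nu-1+(1-v)^{-1}]$. Bounding the two factors separately gives, for $y<\pi$,
\begin{equation}
\Big|\frac aE\Big|^2\le\frac{s^2+y^2}{s^2+\pi^2}\cdot\frac{\cosh s+1}{\cosh s-\cos y}<1 .
\end{equation}
For the last inequality, use $1-\cos y\ge2y^2/\pi^2$. The ratio $(\cosh s-1+2y^2/\pi^2)/(s^2+y^2)$ decreases strictly in $y$, because $(\cosh s-1)/s^2>2/\pi^2$.

Beyond the arc $a$ is real and decreasing, and $\cos\varphi>0$. So $\re(a/E)<1$ on the whole contour, and $\pi/2<\chi<3\pi/2$. In particular the new contour never meets a root. It is a deformation of the old one for small $w_c$, and hence for all $\varphi<\pi/2$. On the arc,
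\begin{equation}
\rho\,dw=\tfrac12e^{i\pi/4}v^{1/4}(1-v)^{-3/4}m^{1/2}\,|dy|,
\end{equation}
where $m=1$ in the transverse case and $m=1+(1-v)\sinh^2\beta$ in the parallel case. Since $|v|<1$, we have $0\le\arg m\le\arg(1-v)\le(\pi-y)/2$. Therefore $|\arg(\rho\,dw)|\le\pi/4$ on the whole contour, and the phase again lies in $(-\pi,0)$. This proves (\ref{signs}).

By (\ref{Db}), $\im D>0$ on $B\setminus\{0\}$ and on $\mathcal C$. The remaining sides of $\Sigma$ carry the values $L_++nD$, $L_R+nD$, $L_--nD$ and $L_L-nD$ with $n\ge1$. None of these is real for $E\neq0$.

\medskip\noindent\textbf{Step 3: the corners.}
When $w_c\to\infty$, $L=O(|w_c|^{-1/4})$. This covers $E\to\infty$ in $U$. Within $S$ the limits are
\begin{equation}
(L_+,L_-)\to\begin{cases}
\big(0,\ e^{-3\pi i/4}\int_{-\infty}^0|\rho|\,dw\big),&E\to+\infty,\\
\big(i\int_1^\infty\rho\,dw,\ 0\big),&E\to-\infty,\ \nu>1,\\
(0,\ 0),&E\to0,\ \nu>1,\\
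\big(\tfrac{i\pi}2\sinh\beta,\ 0\big),&E\to0,\ \nu=1.
\end{cases}\label{corner}
\end{equation}
To obtain the nonzero entries of the first two lines, integrate from $a=E$ to $\re E$ and then along real $a$. On the part up to $a=\frac12\re E$, the point $w$ is exponentially close to $0$ or $1$, and the contribution is exponentially small. On the rest, $(a/E-1)^{-1/2}$ is bounded and tends to $-i$ or $i$ respectively, so dominated convergence applies.

At $E\to0$ the integrals are $O(\sqrt E)$, except for $L_+$ when $\nu=1$. In that case put $w-1=(w_c-1)u$ with real $u\ge1$, up to a small fixed value of $|w-1|$. The rest of the contour gives $O(\sqrt E)$. On the ray $a/E\to u$, with $|a/E|\ge u^{1/2}$ and $|\rho\,dw|\le\text{const}\cdot du/u$. Dominated convergence gives $\frac i2\sinh\beta\int_1^\infty du/(u\sqrt{u-1})$, which is the stated value.

Every branch in $S$ has the form $(n+1)L_+-nL_-$ with $n\in\mathbb Z$. By (\ref{corner}), its limit at a corner is zero or not real. Thus $L$ is continuous up to the boundary of $\Sigma$, and it takes positive real boundary values only on $\bar J=[\gamma^2,\infty)$.

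\medskip\noindent\textbf{Step 4: following the solution.}
The function $D$ is bounded, so the maximum principle gives $\im D>0$ in $S$. Hence $\mu=2\pi i/D(E_*)$ has positive real part, and (\ref{D}) gives the value of $\mu^2$ in (\ref{main}).

Let $\mathcal N$ be the part of $\Sigma$ over a small disc around $E_*$. By (\ref{log}), $\im L\to\pm\infty$ as $\im\xi\to\pm\infty$ in $\mathcal N$, and the zeros of $\im L$ lie in a sector $|\im\xi|\le\text{const}\cdot\re\xi$. In this sector $dL/d\xi=1/\mu+o(1)$, so there is exactly one zero for each value of $\re\xi$. Therefore $L$ is real on a single arc in $\mathcal N$, and on that arc
\begin{equation}
L\to+\infty,\qquad \xi=\mu L+O(1).\label{spiral}
\end{equation}

Call a path in $\Sigma$ \emph{ascending} if $L$ is real, positive and strictly increasing on it. Such a path can be prolonged through any interior point, and in at least two ways through a critical point of $L$.

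Consider a maximal ascending path that does not enter $\mathcal N$. On a segment joining the edge of the disc to $\mathcal C$, $\im D$ has a positive minimum. Hence $\im L\neq0$ on all but finitely many copies of this segment, and the path stays on finitely many sheets. Its limit set is connected, and $L$ is a positive constant on it. By Step 3 this set lies in $\Sigma\cup\bar J$, where $L$ takes each value at most countably often. So it is a single point, which lies on $\bar J$ because the path is maximal. Every maximal ascending path therefore either ends on $\bar J$ or joins the arc (\ref{spiral}).

No simple closed curve can be formed from ascending paths and pieces of $\bar J$. Otherwise $\im L$ would vanish inside it, and $L$ would be constant. So a path that starts on $J$ must join (\ref{spiral}). Two different such paths would merge and form a closed curve. Hence there is at most one, and it contains no interior critical point.

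Every critical point on $J$, other than a nondegenerate minimum, sends an ascending path into $\Sigma$. A degenerate maximum sends at least two. Moreover, $L$ rises from both ends of $J$. Indeed, it vanishes at both ends, except at $w_c=\gamma^2$ in the parallel case with $\beta>0$. There the substitution $w=w_c+u$ shows that $dL/dw_c$ contains a positive multiple of $\int_0du\,[u(u+w_c-\gamma^2)]^{-1/2}$ plus bounded terms, so it tends to $+\infty$. Thus a local maximum exists, and it is unique and nondegenerate. A local minimum would force a second maximum, so there is none.

The path leaving the maximum is the required solution. It has $\im E>0$ throughout, so (\ref{force}) gives (\ref{mono}). By (\ref{spiral}), $E-E_*=O(e^{-L\,\re\mu})$. Then (\ref{LV}) and (\ref{force}) give (\ref{main}), which completes the proof.

\subsection{Effects of the D-instanton density and the velocity}

Equations (\ref{param}) and (\ref{sigma}) give the tension in elementary parametric form, with $g=\cosh2\beta$ in the transverse case. In the parallel case $g=1$, and (\ref{crit}) reduces to $fe^{-f}=e^{1/\kappa-1}$. Restoring units,
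\begin{equation}
\sigma_\parallel=\frac{\pi\sqrt\lambda\,T^2}{2}\sqrt{-\kappa\,W_0\big(-e^{1/\kappa-1}\big)},\label{lambert}
\end{equation}
where $W_0$ is the Lambert function, taken with $0<\im W_0<\pi$. This does not depend on the velocity.

Since $a$ is stationary at $w_*$, we can differentiate (\ref{atau}) at fixed $\tau$. With $\zeta=\tau/2$ and $\bar\sigma=\sigma_R+i\sigma_I$, and using (\ref{crit}), we get
\begin{equation}
\frac{\partial\bar\sigma}{\partial\kappa}=\frac{\zeta}{2\sqrt\kappa\sinh\zeta},\qquad
\frac{\partial}{\partial\kappa}\frac{\bar\sigma}{\sqrt\kappa}=\frac1{4\kappa^2\sinh\zeta},\qquad
\frac{\partial\bar\sigma}{\partial\nu}=\sqrt\kappa\sinh\zeta,\qquad
\frac{\partial}{\partial\nu}\frac{\bar\sigma}{\sqrt\nu}=-\frac{\sqrt\kappa\,e^{-\zeta}}{2\nu^{3/2}}.\label{der}
\end{equation}
Here $\zeta=\zeta_1+i\zeta_2$ with $\zeta_1>0$ and $0<\zeta_2<\pi/2$, so $\zeta$ and $\sinh\zeta$ both lie in the first quadrant. Also $\tan\arg\sinh\zeta=\tan\zeta_2/\tanh\zeta_1>\zeta_2/\zeta_1$, so $\zeta/\sinh\zeta$ lies in the fourth quadrant.

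For $\kappa\to0$, (\ref{param}) gives $y\to\pi$ and $\kappa\nu e^s\to1$. For $\kappa\to\infty$, (\ref{crit}) gives $\tau=i\sqrt{2/(g\kappa)}+O(1/\kappa)$. Hence
\begin{equation}
\bar\sigma\to i\sqrt\nu\quad(\kappa\to0),\qquad
\bar\sigma=\sqrt\kappa+i\sqrt{\nu-\tfrac12}+O(\kappa^{-1/2})\quad(\kappa\to\infty).\label{lim}
\end{equation}
At $\nu=1$ the first limit is the slope found in \cite{AKT}. The term $\sqrt\kappa$ is the zero temperature tension $\sqrt q/(2\pi\alpha'R^2)$ of the confining background \cite{LT}. The four relations in (\ref{der}) now give, in order, the following statements.

First, $\sigma_R$ increases strictly with the density and $\sigma_I$ decreases strictly. We obtain the sharp bounds
\begin{equation}
\sqrt{\cosh^2\beta-\tfrac12}<\sigma_{I,\perp}<\cosh\beta,\qquad \frac1{\sqrt2}<\sigma_{I,\parallel}<1.\label{bounds}
\end{equation}

Second, $0<\sigma_R<\sqrt\kappa$. At fixed $q$ the real tension falls monotonically from its vacuum value as $T$ rises, but it does not vanish at any finite temperature.

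Third, in the transverse case both $\sigma_R$ and $\sigma_I$ increase strictly with the rapidity.

Fourth, $\sigma_I/\sqrt\nu$ increases strictly with $\nu$. For all $\kappa>0$ and $\beta>0$ this means
\begin{equation}
\frac{\sigma_{I,\parallel}(\kappa)}{\sigma_{I,\parallel}(0)}<\frac{\sigma_{I,\perp}(\kappa)}{\sigma_{I,\perp}(0)}<1 .
\end{equation}
So the density removes a larger fraction of the absorption in the parallel case.

We turn to the threshold. Since the maximum is nondegenerate, $\im V$ starts as $-(L-L_{max})^{3/2}$ times a positive constant. For $w>w_c>\gamma^2$, the ratio $a(w)/a(w_c)$ decreases with $\kappa$ and increases with $\nu$. In the parallel case $\rho$ decreases with $\beta$, and in both cases $J$ shrinks as $\beta$ grows. By (\ref{LV}), $L_{max}$ therefore increases strictly with the density and decreases strictly with the rapidity, as observed numerically in \cite{ZHC}.

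For large density, (\ref{pick}) gives
\begin{equation}
a-E=(w-w_c)\Big[1+\kappa\int_0^1\frac{(\nu-u)\,du}{(w-u)(w_c-u)}\Big].
\end{equation}
Let $\kappa\to\infty$ with $\beta$ and $x=g\kappa/(2w_c^2)$ fixed. Then, locally uniformly in $x$,
\begin{equation}
L=\frac{\kappa^{1/8}}{2}\Big(\frac2g\Big)^{3/8}\big[Y(x)+o(1)\big],\qquad
Y=x^{3/8}\int_0^1\frac{u^{-1/4}\,du}{\sqrt{(1-u)(1+xu)}}.
\end{equation}
The function $Y$ vanishes at $0$ and $\infty$, and $L$ has a single maximum. So $L_{max}\sim\text{const}\cdot\kappa^{1/8}g^{-3/8}$.

This limit also shows why the fluctuation method cannot be used at large density. Its result is \cite{ND,ZHC}
\begin{equation}
\im V\propto-\sqrt b\,\Big[\frac{\partial_ra}{2\partial_r^2a}-\frac a{\partial_ra}\Big]_{r_c}.\label{fluct}
\end{equation}
We have $d\ln Y/d\ln x>\frac38-\frac{x}{2(1+x)}$, so $Y$ increases for $x\le3$. On the other hand, $\partial_r^2a=4r_c^2[3-5x+o(1)]$ changes sign near $x=3/5$, while $\partial_ra$ and $b$ are positive. For large $\kappa$, (\ref{fluct}) therefore tends to $-\infty$ on the branch connected to short distances, at a separation below $L_{max}$.

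\subsection{Strings that reach the horizon}

In the second family of \cite{CS}, the contour starts at the horizon and passes around the turning point. For a moving pair we start it at the worldsheet horizon $w=\gamma^2$. Then
\begin{equation}
L_h=2L-L_0,\qquad \overline V_h=\sqrt E\,L_h+2F-F_0,
\end{equation}
where $L_0$ and $F_0$ are the integrals in (\ref{LV}) taken along the real axis from $\gamma^2$. For $\kappa=\beta=0$ the first relation is Eq.~(20) of \cite{CS}.

Both $L_0$ and $F_0$ are holomorphic for $\im E>0$. So $L_h$ has the form (\ref{log}) with $D$ replaced by $2D$. By the argument leading to (\ref{spiral}), this family has exactly one saddle near $E_*$ for each sufficiently large separation. Its tension is again $\sigma$. At equal separations $L\to\infty$,
\begin{equation}
|\im V_h|-|\im V|\to\Delta=-\im\int_{\gamma^2}^{w_*}\rho\sqrt{a-E_*}\,dw .
\end{equation}
The root is single valued in $\im w>0$ and behaves as $w^{1/2}$ at infinity.

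For $\kappa\to0$ one has $w_*\to0$ and $a-E_*\to w$. For a transverse pair, or a pair at rest,
\begin{equation}
\Delta\to-\frac12\int_0^1\frac{w^{-1/4}dw}{\sqrt{1-w}}=-\frac{2\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}<0 .
\end{equation}
At rest this reproduces Eq.~(23) of \cite{CS}, and the string reaching the horizon is the less damped one.

For $\kappa\to\infty$, integrate along the real axis up to $|w_*|\sim\sqrt{g\kappa/2}$ and then along a circular arc. The arc contributes $O(\kappa^{1/8})$. On the real part of the path, $(a-E_*)/\kappa$ is bounded and has negative imaginary part. By (\ref{pick}) and (\ref{lim}) it tends to $-\int_0^1(\nu-u)\,du/(w-u)$. Dominated convergence gives, for either orientation,
\begin{equation}
\frac\Delta{\sqrt\kappa}\to\int_{\gamma^2}^\infty\rho\,\Big[\int_0^1\frac{\nu-u}{w-u}\,du\Big]^{1/2}dw>0 .
\end{equation}
At large density the order is thus reversed, and the continued U-shaped string is the less damped one.

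\section{conclusion and discussion}

We have shown that the string joining a moving pair in the D-instanton plasma continues to every separation, for all densities and rapidities and for both orientations. The turning point tends to a complex critical point of the metric, which fixes the exact tension (\ref{sigma}). Any nonzero density replaces the $L^{-4}$ tail of the conformal theory by a linearly rising real part. The coexistence of an unscreened real part with strong absorption is qualitatively like the lattice result \cite{lat}.

The density delays the onset of $\im V$ and lowers its asymptotic slope, by a larger fraction in the parallel case. The reduction saturates at the lower bounds in (\ref{bounds}). The velocity brings the onset closer for both orientations, but it changes the slope only for the transverse one.

These results concern classical saddles, and so a different definition of $\im V$ from the fluctuation estimate of \cite{ZHC}. The dependence on $\kappa$ and $\beta$ has been established for the onset and for the large-distance slope, but not at each intermediate $L$. The second family has been constructed only at large $L$, and we have not determined which saddles lie on the integration cycle of the full string path integral. The tension is the same for both saddles considered here.

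Finally, a straight string at a general angle to the wind is described by the same function $a$, with $\nu=1+\sinh^2\beta\sin^2\theta$. This suggests that (\ref{sigma}) holds at every angle. A proof would need a continuation in two complex variables, and we leave it open.

\begin{thebibliography}{99}
\bibitem{MS} T. Matsui and H. Satz, Phys. Lett. B 178, 416 (1986).
\bibitem{Laine} M. Laine, O. Philipsen, P. Romatschke and M. Tassler, JHEP 03, 054 (2007).
\bibitem{lat} A. Bazavov et al., Phys. Rev. D 109, 074504 (2024), arXiv:2308.16587.
\bibitem{Mal} J. M. Maldacena, Phys. Rev. Lett. 80, 4859 (1998).
\bibitem{Rey} S.-J. Rey, S. Theisen and J.-T. Yee, Nucl. Phys. B 527, 171 (1998); A. Brandhuber, N. Itzhaki, J. Sonnenschein and S. Yankielowicz, Phys. Lett. B 434, 36 (1998).
\bibitem{LRW} H. Liu, K. Rajagopal and U. A. Wiedemann, Phys. Rev. Lett. 98, 182301 (2007); JHEP 03, 066 (2007).
\bibitem{ND} J. Noronha and A. Dumitru, Phys. Rev. Lett. 103, 152304 (2009).
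\bibitem{FN} S. I. Finazzo and J. Noronha, arXiv:1406.2683; M. Ali-Akbari, D. Giataganas and Z. Rezaei, arXiv:1406.1994.
\bibitem{GC} Y.-Q. Zhao, Z.-R. Zhu and X. Chen, arXiv:1909.04994; S. Tahery, X. Chen and Z.-q. Zhang, arXiv:2208.01233.
\bibitem{AKT} J. L. Albacete, Y. V. Kovchegov and A. Taliotis, Phys. Rev. D 78, 115007 (2008), arXiv:0807.4747.
\bibitem{PK} B. K. Patra and H. Khanchandani, arXiv:1412.5003.
\bibitem{CS} E. Craft and B. Scheihing-Hitschfeld, arXiv:2612.17857.
\bibitem{LT} H. Liu and A. A. Tseytlin, Nucl. Phys. B 553, 231 (1999).
\bibitem{Gh} K. Ghoroku, T. Sakaguchi, N. Uekusa and M. Yahiro, hep-th/0502088; B. Gwak, M. Kim, B.-H. Lee, Y. Seo and S.-J. Sin, Phys. Rev. D 86, 026010 (2012).
\bibitem{real} Z.-q. Zhang, D.-f. Hou and G. Chen, Eur. Phys. J. A 52, 357 (2016); J.-X. Chen and D.-F. Hou, arXiv:2202.00888.
\bibitem{ZHC} Z.-q. Zhang, D.-f. Hou and G. Chen, J. Phys. G 44, 115001 (2017), arXiv:1710.06579.
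\bibitem{KSS} Y. Kinar, E. Schreiber and J. Sonnenschein, hep-th/9811192.
\bibitem{HOS} S. Fischetti and D. Marolf, arXiv:1407.2900; M. P. Heller, F. Ori and A. Serantes, arXiv:2408.15752.
\end{thebibliography}

\end{document}
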